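\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\od}{\overline{d}}
\newcommand{\op}{\overline{p}}
\newcommand{\oP}{\overline{P}}
\newcommand{\pen}{\operatorname{pen}}

\title{The Exact Worst-Case Hellinger Risk of Finite Mixture Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate a distribution from $n$ independent observations with a mixture of $K$ emission classes whose subgraphs have VC-dimensions, or more generally growth exponents, $d_1,\dots,d_K$. Put $D_n=\sum_k d_k\log(en/d_k)$. We prove non-asymptotic oracle inequalities, valid under arbitrary misspecification, for an estimator in the model with squared Hellinger loss $(1+o(1))D_n/n$ and for an estimator outside the model with half this loss. We prove matching lower bounds. In terms of growth exponents, the constants $1$ and $1/2$ are exact whenever $D_n/n\to0$. In terms of VC-dimensions, they are exact when $\log K=o(\log(n/\sum_kd_k))$, and off by a factor at most two otherwise. The order $1\wedge(D_n/n)$ is optimal for all values of the parameters. The same constants are attained under model selection.
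\end{abstract}

\section{Introduction}
A finite mixture model $\sQ$ consists of distributions $\sum_{k=1}^Kw_kF_k$, where the weights are unknown and each emission distribution $F_k$ ranges over a given class. We ask how well such a distribution can be estimated in the Hellinger distance $h$ when only the combinatorial size of these classes is specified.

The reference result is due to Lecestre \cite[Theorem 1]{L}. Assume that the emission densities lie in VC-subgraph classes whose indices add up to $\overline V$. Consider the $\rho$-estimator of Baraud, Birg\'e and Sart \cite{BBS,BB} on the mixtures whose weights are all at least $\delta$. For i.i.d.\ data with law $P^*$ it satisfies, with probability at least $1-e^{-\xi}$,
\begin{equation}\label{eq:old}
\begin{split}
h^2(P^*,\hat P)\le{}& 300\big[h^2(P^*,\sQ)+(K-1)\delta\big]+5014\,\frac{1.49+\xi}{n}\\
&+8.8\times10^5\,\frac{\overline V}{n}\Big[5.82+\log\frac{(K+1)^2}{\delta}+\log_+\frac n{\overline V}\Big].
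\end{split}
\end{equation}
After tuning $\delta$, the complexity term has order $\overline V\log(eKn/\overline V)/n$ for $\overline V\le n$. To our knowledge this is still the best bound at this level of generality.

Related work treats other settings. Ashtiani, Ben-David and Mehrabian \cite{ABM} reduce the estimation of a mixture in total variation to that of one component. Compton and Li \cite{CL} obtain Hellinger bounds, with additional logarithms, for minimum-distance estimators. Some particular models need no logarithm: see Compton \emph{et al.} \cite{CLMQZ} for mixtures of known densities, and Hundrieser and Manole \cite{HM} for Gaussian location mixtures with bounded means. For a well-specified model with $M$ elements, it is classical that maximum likelihood has squared Hellinger risk at most $(1+\log M)/n$. The progressive mixture rule \cite{YB,Cat} has risk at most $(\log M)/(2n)$, by its Kullback--Leibler bound. Neither argument applies directly to VC-subgraph classes, which need not be totally bounded, and neither gives a Hellinger oracle inequality under misspecification.

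This paper determines the optimal complexity term in \eqref{eq:old}, together with its constant. Let $d_k$ be the VC-dimension of the $k$-th class, and set
\[
\od=\sum_{k=1}^Kd_k,\qquad D_n=\sum_{k=1}^Kd_k\log\frac{en}{d_k}.
\]
For every $\epsilon\in(0,1]$ we construct an estimator $\hat P\in\sQ$, with no constraint on the weights, such that
\[
h^2(P^*,\hat P)\le\frac{200}{\epsilon}h^2(P^*,\sQ)+(1+\epsilon)\frac{D_n+\xi}{n}+C\,\frac{\od\log(e/\epsilon)}{n}
\]
with probability at least $1-e^{-\xi}$. A second estimator, which may leave the model, asymptotically halves this bound. The factor $1/\epsilon$ can be removed, and the $\rho$-estimator itself satisfies a bound of this form with $5$ in place of $1+\epsilon$.

These results only use the growth function of the classes. Under this weaker assumption, the worst-case minimax risk is equivalent to $D_n/(2n)$ in every regime where it tends to zero. It is equivalent to $D_n/n$ for estimators in the model. If the classes are required to have VC-dimension at most $d_k$, we obtain the same constants for fixed or slowly growing $K$. In the remaining regimes a gap of a factor at most two is left.

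The proofs combine several known ideas. Our tests are those of Birg\'e \cite{Bir}. We symmetrize with a large ghost sample, as do Devroye \cite{Dev} and Catoni \cite{Cat2}, and we use the packing argument of Dudley \cite{Dud}. The factor $1/2$ comes from the geometry behind the theorems of Jung and Kirszbraun (see \cite[\S2.10.40--43]{Fed}). The main difficulty is to count the emission classes with no loss in the exponent while paying no $\log n$ for the weights. The lower bound uses the coupon-collector effect familiar from PAC learning \cite{AO}, in a planted assignment problem that couples the components.

Section \ref{sec:frame} sets the framework. Section \ref{sec:est} presents the estimators, their performance and their optimality. Section \ref{sec:ms} treats model selection. The proofs are in the appendix.

\section{The statistical framework}\label{sec:frame}
Let $X_1,\dots,X_n$ be independent, with arbitrary laws $P_1^*,\dots,P_n^*$ on a measurable space $\mathscr X$. The target is
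\[
P^*=\frac1n\sum_{i=1}^nP_i^*,
\]
which is the common law for i.i.d.\ data. The loss is $h^2(P,Q)=\frac12\int(\sqrt{dP}-\sqrt{dQ})^2$. Let $\overline{\mathcal F}_1,\dots,\overline{\mathcal F}_K$ be classes of real-valued probability densities with respect to a $\sigma$-finite measure $\mu$. The model $\sQ$ is the set of distributions with density $\sum_kw_kf_k$, where $w$ lies in the simplex and $f_k\in\overline{\mathcal F}_k$. Densities and their distributions are denoted by corresponding lower-case and capital letters.

\begin{assumption}\label{a1}
Each $\overline{\mathcal F}_k$ has a countable subset $\mathcal F_k$ that is dense for $h$.
\end{assumption}

Let $\cQ$ be the countable set of mixture densities with rational weights and $f_k\in\mathcal F_k$. It is dense in $\sQ$.

\begin{assumption}\label{a2}
There are $A\ge2$ and integers $d_k\in[1,n]$ with the following property. For every integer $s\ge d_k$, the subgraphs $\{(x,t):t<f(x)\}$, $f\in\overline{\mathcal F}_k$, have at most $(As/d_k)^{d_k}$ distinct traces on any set of at most $s$ points of $\mathscr X\times\R$.
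\end{assumption}

We call $d_k$ a \emph{growth exponent}. The \emph{VC-dimension} of $\overline{\mathcal F}_k$ is the largest size of a set shattered by these subgraphs, that is, the VC-index minus one. If it is at most $d_k$, Sauer's lemma gives Assumption \ref{a2} with $A=e$.

Both assumptions hold throughout. We define $\od$ and $D_n$ as in the introduction and put $\ell_k=\log(en/d_k)\ge1$. The letter $C$ denotes universal constants, and $\|\cdot\|$ is the $L_2$ norm.

\section{Estimation on a single mixture model}\label{sec:est}
\subsection{Construction of the estimators}
For $\theta\in(0,1/8]$ and densities $p,q$, let
\[
T_\theta(p,q)=\sum_{i=1}^n\log\frac{\sqrt{q(X_i)}+\theta\sqrt{p(X_i)}}{\sqrt{p(X_i)}+\theta\sqrt{q(X_i)}},
\]
with $0/0=1$. Consider the criterion
\begin{equation}\label{eq:crit}
\Upsilon(p)=\sup_{q\in\cQ}\Big[\frac{T_\theta(p,q)}{1-4\theta}+nh^2(P,Q)\Big],\qquad p\in\cQ.
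\end{equation}
It is finite and nonnegative. Since $T_\theta$ is antisymmetric,
\begin{equation}\label{eq:pair}
\Upsilon(p)+\Upsilon(q)\ge2nh^2(P,Q)\quad\text{for all }p,q\in\cQ.
\end{equation}
To any criterion $\Upsilon:\cQ\to[0,\infty)$ satisfying \eqref{eq:pair} we attach two estimators.
\begin{itemize}
\item $\hat P$ has a density $\hat p\in\cQ$ such that $\Upsilon(\hat p)\le\inf_{\cQ}\Upsilon+1$.
\item $\tilde P$ has density $\tilde s^2/\|\tilde s\|^2$, where $\tilde s$ is a rational convex combination of the functions $\sqrt p$, $p\in\cQ$, such that
\begin{equation}\label{eq:centre}
n\|\tilde s-\sqrt p\|^2\le\Upsilon(p)+1\quad\text{for all }p\in\cQ.
\end{equation}
\end{itemize}
Lemma \ref{lem:centre} shows that $\tilde s$ exists. In both cases we take the first solution in a fixed enumeration, so the estimators are measurable.

\subsection{The performance of the estimators}
\begin{theorem}\label{th:main}
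Let $\epsilon\in(0,1]$ and use the criterion \eqref{eq:crit} with $\theta=\epsilon/15$. For every $\xi>0$, with probability at least $1-e^{-\xi}$,
\begin{equation}\label{eq:two}
h^2(P^*,\hat P)\le U\qquad\text{and}\qquad h^2(P^*,\tilde P)\le\tfrac12U(1+U),
\end{equation}
where
\[
U=\frac{200}{\epsilon}h^2(P^*,\sQ)+(1+\epsilon)\frac{D_n+\xi}{n}+C\,\frac{\od\log(A/\epsilon)}{n}.
\]
\end{theorem}

These estimators do not depend on $A$, $\xi$ or the $d_k$. The last term is of smaller order when $D_n/n\to0$, because $D_n\ge\od\log(en/D_n)$.

By concavity, $D_n\le\od\log(eKn/\od)$, and the two sides may have different orders. Suppose that one class has dimension about $n/\log n$ and that about $n/\log^2n$ classes have dimension one. Then \eqref{eq:old} does not give consistency, while $D_n/n$ has order $\log\log n/\log n$.

For non-i.i.d.\ data, \cite{L} measures both the loss and the bias by $\frac1n\sum_ih^2(P_i^*,\cdot)$. This quantity dominates $h^2(P^*,\cdot)$ by convexity, so a bound of that form follows from ours by the triangle inequality. Our bias term can be much smaller. For instance, it vanishes if each $X_i$ is drawn from a component $F_{z_i}$ with an arbitrary fixed label $z_i$.

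When the $d_k$ and $A$ are known, the optimal leading constants are compatible with a universal constant in front of the bias.

\begin{theorem}\label{th:free}
There is a criterion satisfying \eqref{eq:pair} for which, for every $\xi>0$, \eqref{eq:two} holds with probability at least $1-e^{-\xi}$ with
\[
\sqrt U=28\,h(P^*,\sQ)+\sqrt{\frac{D_n+C\od\log(AD_n/\od)}{n}}+4\sqrt{\frac\xi n}.
\]
\end{theorem}

Our analysis also improves \eqref{eq:old} for the estimator of \cite{L}. Let $\psi(x)=(x-1)/(x+1)$, with $\psi(\infty)=1$, and let $T(p,q)=\sum_i\psi\big(\sqrt{q(X_i)/p(X_i)}\big)$. A $\rho$-estimator on $\cQ'\subset\cQ$ is an element of the Hellinger closure of the set of $p\in\cQ'$ for which $\sup_{q\in\cQ'}T(p,q)$ exceeds its infimum over $\cQ'$ by less than $8.24$.

\begin{theorem}\label{th:rho}
For every $\xi>0$, any $\rho$-estimator $\check P$ on $\cQ'$ satisfies, with probability at least $1-e^{-\xi}$,
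\[
h^2(P^*,\check P)\le300\inf_{q\in\cQ'}h^2(P^*,Q)+5\,\frac{D_n+\xi}{n}+C\,\frac{\od\log A}{n}.
\]
\end{theorem}
The choice $\cQ'=\cQ$ is allowed, so the threshold $\delta$ on the weights is unnecessary.

\subsection{Optimality}
Fix $n$ and $d_1,\dots,d_K\le n$. Let $\mathfrak G$ be the collection of mixture models, on arbitrary sample spaces, that satisfy our assumptions with $A=2e$. Let $\mathfrak V\subset\mathfrak G$ consist of those whose $k$-th class has VC-dimension at most $d_k$ for every $k$. For either collection $\mathfrak M$, put
\[
R(\mathfrak M)=\sup_{\sQ\in\mathfrak M}\ \inf_{\tilde P}\ \sup_{P\in\sQ}\E_{P^{\otimes n}}\,h^2(P,\tilde P),
\]
where the infimum runs over all estimators. Define $R^{\rm in}(\mathfrak M)$ in the same way, with estimators taking values in $\sQ$. Set $D_n^\circ=\od\log(n/\od)$.

\begin{theorem}\label{th:minimax}
Along any sequence of parameters $(n,K,d_1,\dots,d_K)$ with $D_n/n\to0$,
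\begin{equation}\label{eq:G}
R(\mathfrak G)\sim\frac{D_n}{2n},\qquad R^{\rm in}(\mathfrak G)\sim\frac{D_n}{n},
\end{equation}
and both $2R(\mathfrak V)$ and $R^{\rm in}(\mathfrak V)$ lie between
\begin{equation}\label{eq:V}
(1-o(1))\frac{\max\{D_n^\circ,\,D_n-D_n^\circ\}}{n}\qquad\text{and}\qquad(1+o(1))\frac{D_n}{n}.
\end{equation}
Moreover, for all values of the parameters, these four risks equal $1\wedge(D_n/n)$ up to universal factors.
\end{theorem}

We have $0\le D_n-D_n^\circ\le\od\log(eK)$. The two bounds in \eqref{eq:V} are therefore equivalent when $\log K=o(\log(n/\od))$. In particular, for fixed $K$ and fixed VC-dimensions,
\[
R(\mathfrak V)\sim\frac{\od\log n}{2n},\qquad R^{\rm in}(\mathfrak V)\sim\frac{\od\log n}{n}.
\]
In general the ratio of the two bounds is at most $2+o(1)$, and we do not know the exact constant for $\mathfrak V$ when, say, $K$ is a power of $n$. The least favourable models depend on $n$, and a particular model may be easier. We make no optimality claim for the constants in front of the bias.

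\section{Model selection}\label{sec:ms}
Let $(\sQ_\iota)_{\iota\in\mathcal I}$ be a countable family of mixture models satisfying our assumptions with the same $\mu$ and $A$. Their numbers of components and their emission classes may differ. Quantities attached to $\sQ_\iota$ carry the index $\iota$. Choose $\Delta_\iota\ge0$ with $\sum_\iota e^{-\Delta_\iota}\le1$, and let $\theta=\epsilon/15$ with $\epsilon\in(0,1]$. With $\Gamma_\theta$ as in \eqref{eq:Gamma} below, put
\[
\cQ=\bigcup_\iota\cQ_\iota,\qquad\pen(q)=\inf\{\Gamma_{\theta,\iota}+\Delta_\iota:q\in\cQ_\iota\}.
\]
Replace $T_\theta(p,q)$ in \eqref{eq:crit} by $T_\theta(p,q)-\pen(q)+\pen(p)$. This is still antisymmetric, so \eqref{eq:pair} holds and $\hat P,\tilde P$ are defined as before.

\begin{theorem}\label{th:ms}
For every $\xi>0$, \eqref{eq:two} holds with probability at least $1-e^{-\xi}$ with
\[
U=\inf_{\iota\in\mathcal I}\Big\{\frac{200}{\epsilon}h^2(P^*,\sQ_\iota)+(1+\epsilon)\frac{D_{n,\iota}+\Delta_\iota+\xi}{n}+C\,\frac{\od_\iota\log(A/\epsilon)}{n}\Big\}.
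\]
\end{theorem}
For example, the number of components can be selected with $\Delta_K=K$. Since $K\le\od$, this only changes the remainder term.

\appendix
\section{Main results}
Let $\theta\in(0,1/8]$ and $a\in[1/2,1]$. A function $\alpha:[-1,1]\to\R$ is \emph{$(a,\theta)$-admissible} if it is odd, nondecreasing and of class $C^2$, and if
\[
|\alpha'|\vee|\alpha''|\le\theta^{-2},\qquad e^\alpha\le1/\theta,\qquad e^{\alpha(\psi(x))}\le1+a(x-1)\quad(x\ge0).
\]
We write $T^\alpha(p,q)=\sum_i\alpha\big(\psi(\sqrt{q(X_i)/p(X_i)})\big)$. Two examples are needed.
\begin{itemize}
\item Let $a=\frac{1-\theta}{1+\theta}\ge1-2\theta$ and $\alpha(y)=\log\frac{1+ay}{1-ay}$. Then $e^{\alpha(\psi(x))}=\frac{x+\theta}{1+\theta x}$, which is concave, bounded by $1/\theta$, and has slope $a$ at $x=1$. Also $|\alpha'|\le1/(2\theta)$ and $|\alpha''|\le1/(4\theta^2)$. So $\alpha$ is $(a,\theta)$-admissible, and $T^\alpha=T_\theta$.
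\item The function $\alpha(y)=3y/2$ is $(3/4,1/10)$-admissible. Indeed, $\log\frac{3x+1}4-\frac32\psi(x)$ vanishes at $1$ and has derivative $\frac{3x(x-1)}{(3x+1)(x+1)^2}$.
\end{itemize}

\begin{prop}\label{prop:dev}
There is a universal constant $C_0$ with the following property. Put
\begin{equation}\label{eq:Gamma}
\Gamma_\theta=D_n+3\sum_kd_k\log\ell_k+C_0\od\log(A/\theta).
\end{equation}
Let $\alpha$ be $(a,\theta)$-admissible and let $\op$ be any density, not necessarily in the model. For every $\xi>0$, with probability at least $1-e^{-\xi}$, all $q\in\cQ$ satisfy
\[
T^\alpha(\op,q)+(a-2\theta)nh^2(\oP,Q)\le\Gamma_\theta+\frac7\theta nh^2(P^*,\oP)+\xi .
\]
\end{prop}

\begin{lemma}\label{lem:centre}
If $\Upsilon$ satisfies \eqref{eq:pair}, then \eqref{eq:centre} has a solution. Moreover, for every $P^*$ and every $\op\in\cQ$, \eqref{eq:two} holds whenever
\[
\sqrt U\ge\sqrt2\,h(P^*,\oP)+\sqrt{(\Upsilon(\op)+1)/n}.
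\]
\end{lemma}

Below we write $h_*=h(P^*,\oP)$. We often use $(x+y)^2\le x^2/t+y^2/(1-t)$ for $t\in(0,1)$.

\subsection*{Proof of Theorems \ref{th:main} and \ref{th:ms}}
Theorem \ref{th:main} is the case of a single model with $\Delta=0$, for which the penalty cancels. Fix $\iota$ and $\op\in\cQ_\iota$. Apply Proposition \ref{prop:dev} to every model $\sQ_{\iota'}$, with $\xi+\Delta_{\iota'}$ in place of $\xi$. Since $a-2\theta\ge1-4\theta$, a union bound gives
\[
(1-4\theta)\Upsilon(\op)\le\Gamma_{\theta,\iota}+\Delta_\iota+7nh_*^2/\theta+\xi
\]
with probability at least $1-e^{-\xi}$. Now $(1-\theta)(1-4\theta)\ge1-\epsilon/3\ge(1+\epsilon/2)^{-1}$. By Lemma \ref{lem:centre}, \eqref{eq:two} holds with
\[
U=\frac{2h_*^2}{\theta}+\Big(1+\frac\epsilon2\Big)\Big[\frac{7h_*^2}{\theta}+\frac{\Gamma_{\theta,\iota}+\Delta_\iota+\xi+1}{n}\Big].
\]
The coefficient of $h_*^2$ is at most $187.5/\epsilon$. Next, $3\log\ell\le\epsilon\ell/3+3\log(9/\epsilon)$ and $(1+\epsilon/2)(1+\epsilon/3)\le1+\epsilon$. Finally, choose $(\iota,\op)$ to minimize the resulting bound up to $1/n$, and absorb this error in $C$. \qed

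\subsection*{Proof of Theorem \ref{th:free}}
For $j\ge3$ let $\theta_j=2^{-j}$. Let $\Upsilon_j$ be the criterion \eqref{eq:crit} with $\theta=\theta_j$, and put
\[
\Xi(p)=\sup_{j\ge3}\theta_j\big[(1-4\theta_j)\Upsilon_j(p)-\Gamma_{\theta_j}-j\big]_+ .
\]
This is finite because $|T_\theta|\le n\log(1/\theta)$. For fixed $\op\in\cQ$, Proposition \ref{prop:dev} and a union bound give $\Xi(\op)\le7nh_*^2+\xi/8$ with probability at least $1-e^{-\xi}$.

By concavity, $\sum_kd_k\log\ell_k\le\od\log(D_n/\od)$. Hence, for a suitable universal $C_1$,
\[
\Gamma_{\theta_j}+j\le D':=D_n+C_1\od\log(AD_n/\od)\qquad\text{whenever }\theta_j\ge\od/(16D_n).
\]
Take $p,q\in\cQ$ and set $x=\Xi(p)+\Xi(q)$. For these $j$, inequality \eqref{eq:pair} for $\Upsilon_j$ yields
\[
nh^2(P,Q)\le\frac{D'+x/(2\theta_j)}{1-4\theta_j}\le(1+8\theta_j)D'+\frac x{\theta_j}.
\]
Choose $\theta_j\in(t/2,t]$, where $t=\min\big\{1/8,\max\big(\od/(8D_n),\sqrt{x/D'}\big)\big\}$. With $D''=D'(1+\od/D_n)$ we obtain
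\[
nh^2(P,Q)\le D''+10\sqrt{xD''}+16x.
\]
Therefore $\Upsilon(p)=\big(\sqrt{D''}+10\sqrt{\Xi(p)}\big)^2$ satisfies \eqref{eq:pair}. Apply Lemma \ref{lem:centre}, with $h_*$ close enough to $h(P^*,\sQ)$. The result follows from $\sqrt2+10\sqrt7<28$, $10/\sqrt8<4$ and $D''+2\le D_n+C\od\log(AD_n/\od)$. \qed

\subsection*{Proof of Theorem \ref{th:rho}}
Fix $\op\in\cQ'$ and put $Z=\Gamma_{1/10}+70nh_*^2+\xi$. On the event of Proposition \ref{prop:dev} for $\alpha(y)=3y/2$,
\[
\tfrac32T(\op,q)+0.55\,nh^2(\oP,Q)\le Z\quad\text{for all }q\in\cQ'.
\]
In particular $\sup_{q\in\cQ'}T(\op,q)\le2Z/3$. Any $q$ in the set defining the $\rho$-estimator thus has $-T(\op,q)=T(q,\op)\le2Z/3+8.24$. Hence $0.55\,nh^2(\oP,Q)\le2Z+13$, and this bound passes to the closure. Consequently
\[
nh^2(P^*,\check P)\le10nh_*^2+nh^2(\oP,\check P)/0.9\le10nh_*^2+4.1Z+27 .
\]
It remains to note that $4.1\,\Gamma_{1/10}\le5D_n+C\od\log A$ and to choose a nearly optimal $\op$. \qed

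\subsection*{Proof of Lemma \ref{lem:centre}}
Let $\pi$ be a probability on a finite subset of $\cQ$, and let $s_\pi=\sum_p\pi_p\sqrt p$. By \eqref{eq:pair},
\[
\sum_p\pi_p\|s_\pi-\sqrt p\|^2=\sum_{p,q}\pi_p\pi_qh^2(P,Q)\le\sum_p\pi_p\Upsilon(p)/n .
\]
The minimax theorem gives a point $s$ in the convex hull of these $\sqrt p$ such that $n\|s-\sqrt p\|^2\le\Upsilon(p)$ for every $p$ in the finite subset. The closed convex hull of $\{\sqrt p:p\in\cQ\}$ is weakly compact, so one of its points satisfies this for all $p\in\cQ$. A sufficiently close rational convex combination satisfies \eqref{eq:centre}.

Inequality \eqref{eq:pair} gives $nh^2(\oP,\hat P)\le\Upsilon(\op)+1/2$, whence $h^2(P^*,\hat P)\le U$. For the second estimator, take all densities with respect to $\mu+P^*$, and let $s^*$ be the square root of that of $P^*$. Then $\|s^*-\tilde s\|^2\le U$. The affinity $\varrho=1-h^2(P^*,\tilde P)\in[0,1]$ is the cosine of the angle between $s^*$ and $\tilde s$, so $1-\varrho^2\le U$. Thus $1-\varrho\le U$, and $2(1-\varrho)=1-\varrho^2+(1-\varrho)^2\le U+U^2$. \qed

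\subsection*{Proof of Proposition \ref{prop:dev}}
For a nonnegative function $q$, set $\psi_q=\psi(\sqrt{q/\op})$ on $\{\op>0\}$ and $\psi_q=1$ on $\{\op=0\}$. We rely on the following result.

\begin{prop}\label{prop:proc}
Let $\Lambda\ge A\vee4$. Let $\alpha$ be of class $C^2$ on $[-1,1]$, with $\alpha(0)=0$ and $|\alpha'|\vee|\alpha''|\vee e^\alpha\le\Lambda$. Put $\beta(y)=e^{\alpha(y)}-1+y^2/\Lambda$. Let $\cQ^+$ be a countable set of functions $\sum_kw_kf_k$ with $f_k\in\mathcal F_k$ and $d_k/(\Lambda n)\le w_k\le2$. Then
\[
\log\E\exp\sup_{q\in\cQ^+}\Big[\sum_{i=1}^n\alpha(\psi_q(X_i))-n\int\beta(\psi_q)\,dP^*\Big]\le\sum_kd_k\big(\ell_k+3\log\ell_k+C\log\Lambda\big).
\]
\end{prop}

Take $\Lambda=A/\theta^2$. For $q=\sum_kw_kf_k\in\cQ$, let
\[
q^+=\sum_k\Big(w_k+\frac{d_k}{\Lambda n}\Big)f_k,\qquad\omega=\int(q^+-q)\,d\mu=\frac{\od}{\Lambda n}.
\]
By monotonicity, $T^\alpha(\op,q)\le\sum_i\alpha(\psi_{q^+}(X_i))$. In view of Proposition \ref{prop:proc} and Markov's inequality, it suffices to prove
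\begin{equation}\label{eq:pop}
n\int\beta(\psi_{q^+})\,dP^*\le-(a-2\theta)nh^2(\oP,Q)+7nh_*^2/\theta+\od .
\end{equation}

Let $s,u,v$ be the square roots of the densities of $P^*$, $\oP$ and $q^+\cdot\mu$ with respect to $\mu+P^*$. The integrals below are taken with respect to this measure. Put $h_+^2=\|v-u\|^2/2$ and $g=e^{\alpha(\psi_{q^+})}-1$.

The function $G(x)=e^{\alpha(\psi(x))}$ satisfies $1\le G(x)\le x$ for $x\ge1$, and $G(1/x)=1/G(x)$. Hence $|G(x)-1|\le|x-1|$. It follows that, almost everywhere and including where $u=0$,
\[
u^2g\le au(v-u),\qquad|ug|\le|v-u|,\qquad g\le1/\theta,\qquad|u\psi_{q^+}|\le|v-u|.
\]
Write $s=u+(s-u)$, and note that $\int u(v-u)=\omega/2-h_+^2$. The Cauchy--Schwarz inequality gives
\[
\int s^2g\le a\Big(\frac\omega2-h_+^2\Big)+4h_*h_++\frac{2h_*^2}\theta,\qquad\int s^2\psi_{q^+}^2\le4h_+^2+4h_*^2 .
\]
Since $4h_*h_+\le\theta h_+^2+4h_*^2/\theta$,
\[
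\int\beta(\psi_{q^+})\,dP^*\le-(a-\theta-4/\Lambda)h_+^2+7h_*^2/\theta+\omega/2 .
\]
Finally, $h(\oP,Q)\le h_++\sqrt{\omega/2}$, so $h_+^2\ge(1-1/\Lambda)h^2(\oP,Q)-\Lambda\omega/2$. As $5/\Lambda\le\theta$ and $n\Lambda\omega=\od$, this proves \eqref{eq:pop}. \qed

\subsection*{Proof of Proposition \ref{prop:proc}}
\paragraph{Step 1: symmetrization.}
Let $m=\lceil8\Lambda^5\rceil$ and $N=n(m+1)$. Put $X_{i0}=X_i$, and let $X_{i1},\dots,X_{im}$ be independent copies of $X_i$, independent over $i$. For an array $y=(y_{ij})\in[-1,1]^N$ and $J\in\{0,\dots,m\}^n$, define
\[
S_J(y)=\sum_{i=1}^n\Big[\alpha(y_{iJ_i})-\frac1m\sum_{j\ne J_i}\beta(y_{ij})\Big].
\]
Write $y(q)=(\psi_q(X_{ij}))$. By Jensen's inequality, the expectation in the proposition is at most $\E\exp\sup_qS_{(0,\dots,0)}(y(q))$. By exchangeability within each row, we may replace $(0,\dots,0)$ by a uniform $J$ independent of the $X_{ij}$. From now on the $X_{ij}$ are fixed, and only $J$ is random.

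For $y\in[-1,1]$, let $z=e^{\alpha(y)}-1$ and $t=\beta(y)/m$. Then $|z|\le\Lambda^2|y|$ and $|t|\le2\Lambda^2|y|/m\le1$. From $e^t\le1+t+t^2$ we get
\[
e^{\alpha(y)+t}-1-(m+1)t\le-\frac{y^2}\Lambda+zt+(1+z)t^2\le-\frac{y^2}{2\Lambda}.
\]
Put $\kappa=1/(2\Lambda(m+1))$ and $t_{ij}=\beta(y_{ij})/m$. Using $x\le e^{x-1}$, every array satisfies
\begin{equation}\label{eq:mgf}
\E_Je^{S_J(y)}=e^{-\sum_{i,j}t_{ij}}\prod_i\frac1{m+1}\sum_je^{\alpha(y_{ij})+t_{ij}}\le e^{-H(y)},\qquad H(y)=\kappa\sum_{i,j}y_{ij}^2 .
\end{equation}
Note also that $S_J(y)=\sum_{i,j}\chi_{ij}(y_{ij})$, where each $\chi_{ij}\in\{\alpha,-\beta/m\}$ has first and second derivatives bounded by $\Lambda$.

\paragraph{Step 2: the emission densities.}
Let $I=\{(i,j):\op(X_{ij})>0\}$. The coordinates of $y(q)$ outside $I$ equal $1$. If $I$ is empty, \eqref{eq:mgf} ends the proof, so assume it is not. On $I$ we have $y(q)=\Psi(\sum_kw_kr_k)$, where $r_k\in[0,\infty)^I$ is the vector of values of $f_k/\op$ and
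\[
\Psi(r)=\psi(\sqrt r)=\tanh(\tfrac14\log r).
\]
Let $\delta_k=d_k/(\Lambda N)\le1/4$, so that $w_k\ge\delta_k$. Clip each coordinate of $r_k$ to $[\delta_k^3,\delta_k^{-3}]$, one $k$ at a time. Each such operation changes a coordinate of $y$ by at most $2\delta_k$. At the lower end this follows from $|\Psi(r)-\Psi(r')|\le2|\sqrt r-\sqrt{r'}|$. At the upper end, the sum is at least $\delta_k^{-2}$ before and after clipping, so both values of $\Psi$ lie in $[1-2\delta_k,1]$. Altogether $S_J$ changes by at most $2\Lambda N\sum_k\delta_k=2\od$.

Let $\mathcal N_k$ be a maximal set of clipped vectors from the $k$-th class whose mutual distances exceed $\delta_k$, for the distance
\[
\frac1{|I|}\sum_I|\log r-\log r'|.
\]
The function $\Psi(\sum_kw_kr_k)$ is $\frac14$-Lipschitz in each $\log r_k$. Replacing every $r_k$ by a nearest element of $\mathcal N_k$ therefore changes $S_J$ by at most $\od/4$, for all $w$ and $J$.

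To bound $|\mathcal N_k|$, draw the point $(X_{ij},\op(X_{ij})e^\zeta)$, with $(i,j)$ uniform on $I$ and $\zeta$ uniform on $(3\log\delta_k,-3\log\delta_k)$. This point distinguishes the subgraphs of the densities associated with two elements of $\mathcal N_k$ with probability at least $\eta=\delta_k/(6\log(1/\delta_k))$.

Write $|\mathcal N_k|=e^{d_kx}$ and suppose $x\ge1$. Take $s=\lceil2d_kx/\eta\rceil$ independent such points. They distinguish all pairs with positive probability, because $\frac12|\mathcal N_k|^2e^{-s\eta}<1$. Assumption \ref{a2} then gives $e^x\le3Ax/\eta$. With $u=\log(3A/\eta)$ this reads $x\le u+\log x$. Hence $x\le2u$, and in turn $x\le u+\log(2u)$. Since $\log(1/\delta_k)\le\ell_k+C\log\Lambda$, we conclude, also when $x<1$, that
\begin{equation}\label{eq:net}
\log|\mathcal N_k|\le d_k(\ell_k+2\log\ell_k+C\log\Lambda).
\end{equation}

\paragraph{Step 3: the weights.}
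Cover $[\delta_k,2]$ by at most $\Lambda^C\ell_k$ intervals of the form $[c_k,2c_k]$. Fix one interval and one $r_k\in\mathcal N_k$ for each $k$, and put
\[
W=\prod_k[c_k,2c_k],\qquad W^+=\prod_k[c_k/2,5c_k/2],\qquad r_v=\sum_kv_kr_k\quad(v\in\R^K).
\]
For $w\in W^+$, write $S_J(w)$ and $H(w)$ for the values at the array equal to $\Psi(r_w)$ on $I$ and to $1$ elsewhere. We claim that
\begin{equation}\label{eq:weights}
\E_J\sup_{w\in W}e^{S_J(w)}\le\Lambda^{CK}.
\end{equation}
Equip $\R^K$ with the norm
\[
|v|_c=\max\Big\{2\max_k\frac{|v_k|}{c_k},\ \Big(\frac\Lambda K\sum_I\frac{r_v^2}{r_c^2}\Big)^{1/2}\Big\},
\]
and let $\mathbb B$ be its unit ball. Then $W+\mathbb B\subset W^+$.

We have $|r\Psi'(r)|\le1/4$ and $|r^2\Psi''(r)|\le5/16$, and $r_w\ge r_c/2$ on $W^+$. Thus, for $w\in W$, $v\in\mathbb B$ and $|t|\le1$,
\[
\Big|\frac{d^2}{dt^2}S_J(w+tv)\Big|\le\frac{3\Lambda}8\sum_I\frac{r_v^2}{r_{w+tv}^2}\le\frac{3K}2 .
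\]
By symmetry of $\mathbb B$, the average of $S_J$ over $w+\mathbb B$ is at least $S_J(w)-K$. Jensen's inequality and \eqref{eq:mgf} now give
\begin{equation}\label{eq:vol}
\E_J\sup_We^{S_J}\le\frac{e^K}{\operatorname{vol}\mathbb B}\int_{W^+}\E_Je^{S_J(w)}\,dw\le\frac{e^K}{\operatorname{vol}\mathbb B}\int_0^\infty e^{-t}\operatorname{vol}\{w\in W^+:H(w)\le t\}\,dt .
\end{equation}
For $w,w'\in W^+$, the inequality $|\tanh(x-x')|\le|\tanh x|+|\tanh x'|$ yields, coordinatewise,
\[
|r_w-r_{w'}|=(\sqrt{r_w}+\sqrt{r_{w'}})^2\,|\Psi(r_w/r_{w'})|\le10r_c\big(|\Psi(r_w)|+|\Psi(r_{w'})|\big).
\]
So the set $\{w\in W^+:H(w)\le t\}$ has $|\cdot|_c$-diameter at most
\[
\max\Big\{4,\sqrt{\frac{400\Lambda t}{\kappa K}}\Big\}\le\Lambda^C\sqrt{1+t/K}.
\]
Its volume is therefore at most $\Lambda^{CK}e^{t/2}\operatorname{vol}\mathbb B$. Substituting in \eqref{eq:vol} proves \eqref{eq:weights}.

Summing over all choices of the intervals and of the $r_k$, we obtain
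\[
\E_J\exp\sup_qS_J(y(q))\le e^{3\od}\Lambda^{CK}\prod_k\ell_k|\mathcal N_k| .
\]
The proposition follows from \eqref{eq:net} and $d_k\ge1$. \qed

\section{Minimax risks}
\subsection*{A family of mixture models}
Partition $\{1,\dots,K\}$ into groups. To each group $G$ attach a mass $\pi>0$, the masses adding up to one. Attach to it also an integer $M\ge4$ and a number $N\in\{1,M\}$. We omit the dependence on $G$ and put
\[
B=\sum_{k\in G}d_k,\qquad\nu=\frac{n\pi}B,\qquad\lambda=\frac\nu{M-1},\qquad L=\log\frac{NB}{e\max_{k\in G}d_k}.
\]
The sample space is finite and carries the counting measure. It is a disjoint union of \emph{blocks}: the group $G$ owns $B$ blocks, each a copy of $\{1,\dots,M\}^G$. For $k\in G$ and $x\in\{1,\dots,N\}$, the \emph{hole} $(k,x)$ of such a block is the set of its points whose $k$-th coordinate is $x$.

The $k$-th emission class consists of the uniform densities on the following sets. Choose $d_k$ blocks of the group of $k$, remove one hole of the form $(k,x)$ from each, and take the union.

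All the densities in one class have the same height, so traces of subgraphs reduce to traces of supports. For fixed $k$, the holes of a block are disjoint. A block containing $s_b\ge1$ of $s$ given points thus produces at most $s_b+1\le2s_b$ traces. The class has at most $\sum_{i\le d_k}\binom{2s}i\le(2es/d_k)^{d_k}$ traces, and the model belongs to $\mathfrak G$.

The model belongs to $\mathfrak V$ in each of the following two cases.
\begin{itemize}
\item All groups are singletons. Then every support uses all $d_k$ blocks, and two of any $d_k+1$ shattered points would lie in the same block. If some support omits both, they lie in the same hole, and no support separates them.
\item $N=1$ for all groups. Then the supports are unions of $d_k$ sets from a disjoint family. If a support contains $d_k+1$ given points, two of them lie in the same set of this family, and no support separates them.
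\end{itemize}

\begin{prop}\label{prop:low}
On this model, the minimax risk of estimators with values in the model, and twice the minimax risk of arbitrary estimators, are both at least
\[
\frac1n\sum_{G:\ \lambda<L}B\lambda\Big(1-\frac2M-\sqrt\gamma\Big)_+,\qquad\text{where }\gamma=\frac{1+\sqrt\lambda}{L-\lambda}.
\]
\end{prop}

\subsection*{Proof of Theorem \ref{th:minimax}}
Suppose $D_n/n\to0$. Then $\min_k\ell_k\to\infty$, $D_n\to\infty$ and $\od=o(D_n)$. The upper bounds follow by integrating Theorem \ref{th:main} over $\xi$ and then letting $\epsilon\to0$.

For the lower bounds, fix $\eta\in(0,1)$. Given a target value $\lambda_0$ for a group, take $M=1+\lceil\nu/\lambda_0\rceil$. Suppose that, uniformly over some set of groups,
\begin{equation}\label{eq:cond}
\lambda_0\to\infty,\qquad\nu/\lambda_0\to\infty,\qquad L\ge(1+\eta)\lambda_0\ \text{ eventually}.
\end{equation}
Then $M\to\infty$, $\lambda_0\ge\lambda\sim\lambda_0$ and $\gamma\to0$. These groups therefore contribute at least $(1-o(1))\sum B\lambda_0/n$ in Proposition \ref{prop:low}. We make three choices, and let $\eta\to0$ at the end of each.

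\emph{(a)} Use the nonempty groups $G_j=\{k:\lfloor\ell_k\rfloor=j\}$. Eventually all such $j$ are at least $2$, and we can choose masses
\[
\pi_j\ge\tfrac12\big(jB_j/D_n+j^{-2}\big).
\]
Then $\nu_j/j\ge n/(2D_n)\to\infty$, and $\max_{G_j}d_k\le ne^{1-j}$. Take $N=M$ and $\lambda_0=(1-\eta)j$. Since $M\ge\nu_j/j$, we have $L\ge j-2-\log(2j^3)$, so \eqref{eq:cond} holds. As $\sum_jjB_j\ge D_n-\od$, this proves \eqref{eq:G}.

\emph{(b)} Use singleton groups with masses $d_k/\od$, so that $\nu=n/\od\to\infty$. Take $N=M$ and $\lambda_0=(1-\eta)\log\nu$. Then $L\ge\log\nu-\log\log\nu-1$, and \eqref{eq:cond} holds. This gives the lower bound $(1-o(1))D_n^\circ/n$ in \eqref{eq:V}.

\emph{(c)} Use the groups and masses of (a), with $N=1$. Then $L\ge L_j:=j-2-\log(n/B_j)$, and $L_j\le j$. For the groups with $L_j\ge\eta j$, take $\lambda_0=(1-\eta)L_j$, so that \eqref{eq:cond} holds. For the other groups take $M=4$. The first groups satisfy
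\[
\sum B\lambda_0\ge(1-\eta)\Big(\sum_jB_jL_j-\eta D_n\Big).
\]
By concavity of the logarithm,
\[
\sum_jB_j\log\frac n{j^2B_j}\le\od\log\Big(\frac n{\od}\sum_{j\ge2}j^{-2}\Big)\le D_n^\circ .
\]
Since $\sum_jB_j\log j=o(D_n)$, we get $\sum_jB_jL_j\ge D_n-D_n^\circ-o(D_n)$. Together with (b), this proves \eqref{eq:V}.

For the last assertion, the upper bound follows from Theorem \ref{th:main} with $\epsilon=1$ and from $h\le1$. The smallest of the four risks is $R(\mathfrak V)$. Since \eqref{eq:V} holds along every sequence, there is a universal $t_0>0$ such that $R(\mathfrak V)\ge D_n/(8n)$ whenever $D_n/n\le t_0$. If $D_n/n>t_0$, double $n$ until $D_n/n\le t_0$. Each doubling divides $D_n/n$ by at most two and does not increase the risk. Hence $R(\mathfrak V)\ge t_0/16$. \qed

\subsection*{Proof of Proposition \ref{prop:low}}
A \emph{configuration} of a group assigns a hole $\sigma_b=(k_b,x_b)$ to each of its blocks $b$, in such a way that each $k\in G$ is used exactly $d_k$ times. Draw independent uniform configurations for all the groups. Let $P_\sigma$ give mass $\pi/B$ to each block, uniformly off its hole. This distribution belongs to the model, with weights $w_k=\pi d_k/B$.

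Call a configuration \emph{feasible} if its holes contain no observation. Under the posterior, the groups are independent and each configuration is uniform on the feasible ones. Let $\sigma'$ be a draw from the posterior, independent of $\sigma$ given the data.

\paragraph{Step 1: two posterior draws rarely agree.}
Fix a group with $\lambda<L$, and let $\mathcal S=\{b:\sigma_b=\sigma'_b\}$. We show that
\begin{equation}\label{eq:overlap}
\E|\mathcal S|\le\gamma B .
\end{equation}
First condition on which block contains each observation. This information is independent of $\sigma$. Let $n_b$ be the number of observations in block $b$, and let $\tau=-\log(1-1/M)\le1/(M-1)$.

Let $\Sigma$ be the set of configurations of the group, let $Z$ be the number of feasible ones, and put $Z_0=|\Sigma|e^{-\tau\sum_bn_b}$. The marginal law of the observations in this group has density $Z/Z_0$ with respect to uniform sampling within blocks. Since the Kullback--Leibler divergence is nonnegative, $\E\log(Z/Z_0)\ge0$.

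For a set $S$ of $s$ blocks, the proportion of configurations that agree with $\sigma$ on $S$ is at most
\[
\frac{(\max_Gd_k/N)^s}{B(B-1)\cdots(B-s+1)}\le e^{-Ls},
\]
because the denominator is at least $(B/e)^s$. Given that an observation falls in block $b$, it hits a specified hole other than $\sigma_b$ with probability at least $1/M$. Hence the number $Z_S$ of feasible configurations that agree with $\sigma$ exactly on $S$ satisfies
\[
\E Z_S\le Z_0e^{-\Omega(S)},\qquad\text{where }\Omega(S)=\sum_{b\in S}(L-\tau n_b).
\]
Two applications of Jensen's inequality give
\[
\E\,\Omega(\mathcal S)\le\E\log\sum_S\frac{Z_S}Ze^{\Omega(S)}\le\E\log\sum_S\frac{Z_S}{Z_0}e^{\Omega(S)}\le B\log2 .
\]
Now remove the conditioning. Each $n_b$ is binomial with mean $\nu$, so
\[
(L-\tau\nu)\,\E|\mathcal S|\le B\log2+\tau\sum_b\E|n_b-\nu|\le B(1+\tau\sqrt\nu).
\]
As $\tau\nu\le\lambda$ and $\tau\sqrt\nu\le\sqrt\lambda$, this is \eqref{eq:overlap}.

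\paragraph{Step 2: arbitrary estimators.}
The uniform laws on a block deprived of two different holes have affinity $1-1/M$ or $1-1/(M-1)$. Each block outside $\mathcal S$ therefore contributes at least $\pi/(BM)$ to $h^2(P_\sigma,P_{\sigma'})$. Given the data, $\sigma$ and $\sigma'$ are i.i.d., so the variance identity in $L_2$ gives, for any estimator $\tilde P$,
\[
2\,\E h^2(P_\sigma,\tilde P)\ge\E h^2(P_\sigma,P_{\sigma'})\ge\sum_{G:\ \lambda<L}(1-\gamma)_+\frac\pi M .
\]
Since $\pi/M=(1-1/M)B\lambda/n$, this implies the stated bound.

\paragraph{Step 3: estimators in the model.}
Write $\hat P=\sum_k\hat w_k\hat F_k$, choosing some $\hat F_k$ also when $\hat w_k=0$. The components of a group select $B$ blocks in total, counted with multiplicity. So the blocks that are never selected are at least as numerous as those selected more than once.

A block that is never selected contributes $\pi/(2B)\ge2\pi/(BM)$ to $h^2(P_\sigma,\hat P)$. On a block selected exactly once, $\hat P$ is a multiple $c\ge0$ of the uniform law off some hole $\hat\sigma_b$. If $\hat\sigma_b\ne\sigma_b$, the two uniform laws have affinity $\varrho\le1-1/M$, and the block contributes
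\[
\frac12\Big(\frac\pi B+c-2\varrho\sqrt{\frac{c\pi}B}\Big)\ge\frac{\pi(1-\varrho^2)}{2B}\ge\Big(1-\frac1{2M}\Big)\frac\pi{BM}.
\]
Define $\hat\sigma_b$ arbitrarily, as a function of the data, on the other blocks. The contribution of the group is then at least $(1-\frac1{2M})\frac\pi{BM}$ times the number of blocks with $\hat\sigma_b\ne\sigma_b$.

Finally, $\mathbb P(\hat\sigma_b=\sigma_b\mid X)^2\le\mathbb P(\sigma'_b=\sigma_b\mid X)$. By the Cauchy--Schwarz inequality and \eqref{eq:overlap}, the expected number of blocks with $\hat\sigma_b=\sigma_b$ is at most $B\sqrt\gamma$. The expected contribution of the group is thus at least
\[
\Big(1-\frac1{2M}\Big)(1-\sqrt\gamma)_+\frac\pi M\ge\frac{B\lambda}n\Big(1-\frac2M-\sqrt\gamma\Big)_+ .
\]
Summing over the groups completes the proof. \qed

\end{document}
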